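\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\B}{\mathscr B}
\newcommand{\V}{\mathscr V}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\Pp}{\mathscr P}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\ch}{\mathbb{CH}}
\newcommand{\cgh}{\mathbb{CGH}}
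\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Exponentiable Morphisms of Compactly Generated Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi's theorem that compactly generated stacks are complete and Cartesian closed is extended to $n$-stacks and to mapping stacks over a base. A morphism of compactly generated weak Hausdorff $n$-stacks is exponentiable if and only if it is open, and the $n$-stacks for varying $n$ form a locally Cartesian closed $\infty$-category. For Hausdorff stacks over a base with locally compact diagonal, openness has to be replaced by a strictly stronger condition, which is determined. It is also shown that a classical topological stack is exponentiable if and only if it has a compact Hausdorff atlas. In particular, classical topological stacks are neither complete nor Cartesian closed.
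\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when mapping stacks exist in topology. Carchedi \cite{Car} refined the open cover topology on the category $\cgh$ of compactly generated Hausdorff spaces, so that every space is covered by its compact subsets. He called the presentable stacks for the new topology \emph{compactly generated stacks}, and proved that they form a complete and Cartesian closed bicategory \cite[Corollary 4.3, Theorem 4.8]{Car}. We extend this theorem to stacks of every height and to families over a base, and find the hypothesis on the family which is necessary and sufficient. We also prove that a change of Grothendieck topology cannot be avoided.

Recall that a morphism $f:\Y\to\B$ in a category with pullbacks is \emph{exponentiable} if the pullback functor $f^*$ between slice categories has a right adjoint $f_*$. For $\X\to\Y$, the fiber of $f_*\X$ over a point $b$ is the object of sections of $\X$ over $\Y_b$. When $\B$ is a point, $f_*(\Y\times\X)$ is the mapping object $\Map(\Y,\X)$. Thus Cartesian closure concerns only the morphisms to a point. The category is \emph{locally Cartesian closed} if every morphism is exponentiable.

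For the open cover topology, Noohi \cite{NoohiM} showed that $\Map(\Y,\X)$ is a topological stack if $\Y$ is presented by a groupoid with compact spaces of objects and arrows. Carchedi removed the condition on the arrows \cite[Theorem 2.8]{Car}. He observed that topological stacks appear to be neither complete nor Cartesian closed, but no counterexample is given there, and we know of none elsewhere. For spaces, relative mapping objects were constructed by Booth and Brown \cite{BB}. Lewis \cite{Lewis} showed that they preserve the weak Hausdorff property precisely along open maps; this is the case $n=0$ of Theorem \ref{thm:C} below. For higher stacks, the fibrant groupoids of Gepner and Henriques \cite{GH}, on which \cite{Car} relies, will be replaced by accessible sheaves. That technique comes from Waterhouse \cite{Wat} and from condensed mathematics \cite{BH,Brink}. In particular Brink, adapting an argument of Mann, constructs internal mapping objects for accessible sheaves on a large class of sites, and Section \ref{sec:acc} is a variant of these arguments. The new points are the representability of the resulting stacks and the converse statements.

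\subsection{Why Must the Morphism be Open?}

Let $f$ be the inclusion of $\{0\}$ in $[0,1]$, and let $\X$ consist of two points. Then $f_*\X$ is the interval with a doubled origin. Its two obvious sections agree exactly on the complement of the image of $f$, and this set is not closed. A stack is allowed to look like this, but its spaces of isomorphisms are not. Replacing $\X$ by $B\Ft$ moves the defect into the space of automorphisms.

Conversely, two families of sections disagree on the image under $f$ of an open set. If $f$ is open, they therefore agree on a closed set, which is the weak Hausdorff property. To separate two sections by open sets one needs more, namely a compact set on which they disagree and whose image is a neighborhood in the base. We shall see that this stronger requirement is forced as well.

\subsection{Organization and Main Results}

Section \ref{sec:top} treats topological stacks over $\cgh$ with the open cover topology. It proves the converse of \cite[Theorem 2.8]{Car}:

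\begin{thm}\label{thm:A}
Let $\Y$ be a topological stack. Then $\Map(\Y,\X)$ is a topological stack for every topological stack $\X$ if and only if $\Y$ has a compact Hausdorff atlas. The bicategory of topological stacks is not Cartesian closed and does not have countable products.
\end{thm}

(See Theorem \ref{thm:classical} and Corollary \ref{cor:notcc}.)

Section \ref{sec:higher} introduces compactly generated $\infty$-stacks, which are the higher stacks presented by simplicial objects of $\cgh$. Section \ref{sec:n} singles out the \emph{$n$-stacks} and \emph{Hausdorff $n$-stacks} among them. The $1$-stacks are those presented by groupoids in compactly generated weak Hausdorff spaces, and the Hausdorff $1$-stacks are exactly the compactly generated stacks of \cite{Car}.

\begin{thm}\label{thm:B}
For each $n\geq0$, the $n$-stacks and the Hausdorff $n$-stacks are closed under small limits, and under $\Map(\Y,-)$ for every compactly generated $\infty$-stack $\Y$. The union over all $n$ of either class is locally Cartesian closed, as is the $\infty$-category of all compactly generated $\infty$-stacks.
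\end{thm}

(See Theorem \ref{thm:infty} and Corollary \ref{cor:cc}.)

The main result describes the exponentiable morphisms for a fixed $n$, with no restriction on source or target:

\begin{thm}\label{thm:C}
A morphism of $n$-stacks is exponentiable among $n$-stacks if and only if it is open.
\end{thm}

In the Hausdorff setting of \cite{Car} the answer is different:

\begin{thm}\label{thm:D}
Let $n\geq1$, and let $f:\Y\to\B$ be a morphism of Hausdorff $n$-stacks, where $\B$ has locally compact $n$-diagonal. Then $f$ is exponentiable among Hausdorff $n$-stacks if and only if it is locally compact-covering.
\end{thm}

(For both, see Definition \ref{dfn:open} and Theorem \ref{thm:main}.)

The hypothesis on $\B$ holds for all spaces, and for all stacks presented by locally compact Hausdorff groupoids. Every morphism to a point is locally compact-covering, so Carchedi's theorem is the case $n=1$, $\B=*$. Over an arbitrary Hausdorff base the condition on $f$ is still necessary. Example \ref{ex:base} shows that it is then no longer sufficient, and we do not give a criterion in that case.

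\medskip\noindent\textbf{Conventions.} A \emph{compactum} is a compact Hausdorff space, and $\ch$ is the category of compacta. A \emph{$k$-space} has the final topology for the maps from compacta, and $kX$ is the $k$-space associated to $X$. Limits are formed in $k$-spaces. We use the following standard facts \cite{Str}. Open and closed subspaces and quotients of $k$-spaces are $k$-spaces. Products of quotient maps are quotient maps. A product with a locally compact Hausdorff space has the usual topology. A $k$-space is weak Hausdorff if and only if any two maps to it from a compactum agree on a closed set. Spaces are small with respect to a fixed universe, and a subscript denotes base change.

\section{Topological Stacks}\label{sec:top}

In this section spaces belong to $\cgh$, and stacks are stacks of groupoids for the open cover topology. Topological stacks are closed under finite weak limits, and every map from a space to a topological stack is representable \cite{NoohiF,NoohiM}. Hence the \emph{image} of such a map $Z\to\X$, the full substack of objects which locally lift to $Z$, is topological. It is presented by $Z\times_\X Z\rightrightarrows Z$.

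Call a topological stack $\Y$ \textbf{exponentiable} if $\Map(\Y,\X)$ is topological whenever $\X$ is. By the Yoneda lemma, a limit or exponential in the bicategory of topological stacks must agree with the one formed in all stacks, so this is the usual notion.

\subsection{Bounded Atlases}

An atlas for a mapping stack has a fixed cardinality, and we shall test it against much larger spaces. The use of large ordinals to force a map to identify points is classical (compare \cite{Her}).

\begin{lem}\label{lem:plank}
Let $\kappa$ be an infinite cardinal, $\lambda=\kappa^+$, and $\Lambda=[0,\lambda)\times[0,\lambda]$, with the product of the order topologies.
\begin{itemize}
\item[i)] $\Lambda$ is locally compact Hausdorff, and each subset of cardinality at most $\kappa$ lies in a compact subset.
\item[ii)] Let $\psi:\Lambda\to H$ be continuous, with $H$ Hausdorff and $|H|\leq\kappa$. If $\psi(\alpha,\lambda)=h$ for all $\alpha$, then $\psi(\delta,\delta)=h$ for some $\delta<\lambda$.
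\end{itemize}
\end{lem}

\begin{proof}
Part i) holds since $\lambda$ is regular. For ii), fix $\alpha$. For $h'\neq h$, the set of $\beta$ with $\psi(\alpha,\beta)=h'$ is closed and omits $\lambda$, so it is bounded below $\lambda$. There are at most $\kappa$ such sets. Hence there is $\beta(\alpha)<\lambda$ with $\psi(\alpha,\beta)=h$ for all $\beta\geq\beta(\alpha)$. Choose $\alpha_0<\alpha_1<\cdots$ with $\alpha_{m+1}\geq\beta(\alpha_m)$, and put $\delta=\sup\alpha_m$. Then $\psi(\alpha_m,\delta)=h$ for all $m$, so $\psi(\delta,\delta)=h$.
\end{proof}

A subset $B$ of a space $U$ is \textbf{bounded} if every open cover of $U$ has a finite subfamily which covers $B$. The next proof uses a wedge indexed by open covers, in the spirit of Michael's work on products of $k$-spaces \cite{Mic}.

\begin{prop}\label{prop:bounded}
Let $\Y$ be exponentiable and let $p:U\to\Y$ be an atlas. Then $U$ has a bounded subset $B$ such that $kB\to\Y$ is an atlas.
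\end{prop}

\begin{proof}
\emph{Step 1: the target stack.} Let $\cO$ be the set of open subsets of $U$, and $J=\cO\sqcup\{\flat\}$. Put $V_j=j$ for $j\in\cO$, and $V_\flat=U$. Let $\Nb=\N\cup\{\infty\}$ be the convergent sequence. Let $S$ be the wedge of copies $\Nb_j$, $j\in J$, at their limit points, with the quotient topology and vertex $*$. Let $S'\subset S$ be the closed subspace formed by the $\Nb_j$ with $j\neq\flat$.

Let $E$ be the quotient of $U\sqcup\coprod_j(\Nb_j\times V_j)$ which identifies $(\infty,q)$ with $q\in U$. It injects continuously into $S\times U$, so it is Hausdorff, and we write its points as pairs. It has the following property:
\begin{equation}\label{eq:E}
\text{if $(m,q_m)\in\Nb_j\times V_j$ converges in $E$ to $(*,q)$ as $m\to\infty$, then $q\in V_j$.}
\end{equation}
Indeed, $q_m\to q$ in $U$. If $q\notin V_j$, the terms of the sequence form a closed subset of $\Nb_j\times V_j$ which misses $\{\infty\}\times V_j$. They then form a closed subset of $E$, which is absurd.

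Let $\X\subset S\times\Y$ be the image of $E\sqcup(S'\times U)$, and put
$$M=S\times_{\Map(\Y,S\times\Y)}\Map(\Y,\X).$$
This is the subsheaf of $S$ consisting of those $\varphi:T\to S$ for which $\varphi\times p:T\times U\to S\times\Y$ locally lifts, up to isomorphism, to $E$ or to $S'\times U$. By hypothesis $M$ is a topological stack. Choose an atlas $H\to M$, with underlying map $\eta:H\to S$. Choose an infinite $\kappa\geq|H|,|\cO|$, and let $\Lambda$ be as in Lemma \ref{lem:plank}.

\emph{Step 2: the test space.} For each open cover $\cC\subset\cO$ of $U$, let $2^\cC$ be the compactum of subsets $c\subset\cC$, with the product topology. Put $L=\coprod_\cC 2^\cC\times\Lambda$. Let $A\subset L$ be the closed set of points $(c,\alpha,\beta)$ with $c=\cC$ or $\beta=\lambda$. As $L$ is locally compact Hausdorff, $T_0=L/A$ belongs to $\cgh$. Denote its base point by $t$. For $x=(c,\alpha,\beta)\in L$ put
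$$W_x=\textstyle\bigcup c\quad\text{if }\alpha=\beta,\qquad\qquad W_x=U\quad\text{otherwise}.$$
The set $\{(x,q):q\in W_x\}$ is open in $L\times U$, and $W_x=U$ for $x\in A$. So it descends to an open subset $W_0\subset T_0\times U$, with $W_t=U$.

Form $T$ by attaching to every $x\in T_0$ a copy $\Nb_x$ of $\Nb$, with $\infty$ glued to $x$. There is a retraction $r:T\to T_0$, and each new point is open and closed, so $T\in\cgh$. Put $j(x)=W_x\in\cO$ for $x\neq t$, and $j(t)=\flat$. Thus $V_{j(x)}=W_x$ in all cases. Define $\varphi:T\to S$ by sending $T_0$ to $*$, and $\Nb_x$ identically to $\Nb_{j(x)}$.

The open set $W=(r\times\id)^{-1}W_0$ has the final topology for the inclusions of $W_0$ and of the $\Nb_x\times W_x$. Hence $\varphi\times\id$ maps $W$ continuously to $E$. It maps the open set $r^{-1}(T_0\setminus\{t\})\times U$ to $S'\times U$. These two open sets cover $T\times U$, so $\varphi\in M(T)$. There are therefore an open neighborhood $N$ of $t$ in $T$ and a map $\psi:N\to H$ with $\eta\psi=\varphi|_N$. Put $h=\psi(t)$, and
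$$\Sigma=\{x\in N\cap T_0:\psi(x)=h\},\qquad B=\bigcap_{x\in\Sigma}W_x.$$

\emph{Step 3: $B$ is bounded.} Let $\cC$ be an open cover. We claim that $\{c\}\times\Lambda$ maps into $N$ for some finite $c\subset\cC$. If not, choose for each finite $c$ a point $z_c\in\Lambda$ such that $(c,z_c)$ does not map into $N$. By Lemma \ref{lem:plank} i), the $z_c$ lie in a compact set. The finite subsets $c$, ordered by inclusion, converge to $\cC$ in $2^\cC$. So the net $(c,z_c)$ has a cluster point in $A$. This is impossible, because the preimage of $N$ is an open set containing $A$.

For $c$ as in the claim, Lemma \ref{lem:plank} ii) gives $\delta$ such that the image of $(c,\delta,\delta)$ belongs to $\Sigma$. Hence $B\subset\bigcup c$.

\emph{Step 4: $kB$ is an atlas.} Let $q_0\in U$. Since $\eta\in M(H)$, the map $\eta\times p$ has a lift $g$ to $E$ or to $S'\times U$ on an open neighborhood $O$ of $(h,q_0)$. Write $g(h',q)=(\eta(h'),\gamma(h',q))$, so that $p\circ\gamma$ is isomorphic to $(h',q)\mapsto p(q)$.

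Let $(h,q)\in O$ and $x\in\Sigma$. For large $m$, the point $m\in\Nb_x$ lies in $N$. Its image $h_m$ under $\psi$ satisfies $\eta(h_m)=m\in\Nb_{j(x)}$, and $h_m\to h$. In particular $(h_m,q)\in O$ for large $m$. Taking $x=t$ shows that $g$ cannot take values in $S'\times U$, so it is a map to $E$. For arbitrary $x\in\Sigma$, we may now apply \eqref{eq:E} to $g(h_m,q)\to g(h,q)$, and find $\gamma(h,q)\in W_x$.

Thus $\gamma(h,-)$ maps an open neighborhood of $q_0$ into $B$, hence continuously into $kB$, and it lifts $p$. As $q_0$ was arbitrary, $kB\to\Y$ is an epimorphism.
\end{proof}

\subsection{Exponentiable Topological Stacks}

\begin{thm}\label{thm:classical}
A topological stack is exponentiable if and only if it has a compact Hausdorff atlas.
\end{thm}

\begin{proof}
Sufficiency is \cite[Theorem 2.8]{Car}. Let $\Y$ be exponentiable, with atlas $U$. Applying Proposition \ref{prop:bounded} twice gives a bounded subset $B_1$ of $U$ and a bounded subset $B_2$ of $kB_1$ such that $kB_2\to\Y$ is an atlas. Let $D$ be the closure of $B_2$ in $U$.

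Suppose $q\in U\setminus B_1$. Since $U$ is Hausdorff, $B_1$ is covered by the open subsets of $U$ whose closures omit $q$. Finitely many of them cover $B_2$, so $q\notin D$. Hence $D\subset B_1$. Being closed and bounded in $U$, the set $D$ is compact. It is an atlas because $kB_2\to\Y$ factors through it.
\end{proof}

\begin{cor}\label{cor:notcc}
A space is exponentiable as a topological stack if and only if it is compact. Topological stacks are not Cartesian closed and do not have countable products.
\end{cor}

\begin{proof}
An atlas of a space is surjective. In particular $\N$ is not exponentiable, and $\Map(\N,\X)=\prod_\N\X$.
\end{proof}

For $\Y=\N$ the target can be chosen very simply. The next argument works equally over the site of all topological spaces.

\begin{ex}
The stack $\prod_\N B\Ft$ has no atlas. Suppose that $H$ is one, and let $\kappa\geq|H|$ be infinite. Every double cover pulled back from $H$ is trivialized by an open cover with at most $\kappa$ members. Take $|I|>\kappa$, and put $D=[-1,1]^I\setminus\{0\}$ and $P=D/{\pm1}$.

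The double cover $D\to P$ has no such trivialization. Otherwise $D$ is covered by at most $\kappa$ open sets $O_i$ with $O_i\cap-O_i=\emptyset$. The interior $O_i'$ of the closure of $O_i$ in the cube also satisfies $O_i'\cap-O_i'=\emptyset$. It depends on only countably many coordinates, since the cube has the countable chain condition. Choose $x\neq0$ which vanishes in all these coordinates, for all $i$. Then $x\in O_i'$ implies $-x\in O_i'$, a contradiction.

Now let $T=(\N\times P)\cup\{\infty\}$, where the neighborhoods of $\infty$ contain almost all copies of $P$. Let the $m$th double cover of $T$ be $D$ over $\{m\}\times P$ and trivial elsewhere. The resulting map $T\to\prod_\N B\Ft$ has no lift to $H$ near $\infty$.
\end{ex}

\section{Higher Stacks for the Compactly Generated Topology}\label{sec:higher}

Give $\ch$ the topology generated by finite families of closed subsets whose interiors cover. Restriction to $\ch$ identifies stacks for Carchedi's topology on $\cgh$ with stacks on this site. Under this equivalence, compactly generated stacks are the quotient stacks of groupoids in $\cgh$ \cite[Corollary 3.4, Theorem 4.1]{Car}.

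From now on a \textbf{stack} is a sheaf of possibly large $\infty$-groupoids on $\ch$. Stacks form an $\infty$-topos in the next universe \cite{HTT}. So colimits are universal, and every $f^*$ has a right adjoint $f_*$, which commutes with base change. A topological space $X$ defines the same stack as $kX$. This embeds $k$-spaces fully faithfully, preserving limits and coproducts. The word \textbf{space} will now mean weak Hausdorff $k$-space. Every space is, as a stack, the filtered colimit of the compacta it contains.

\subsection{Compactly Generated $\infty$-Stacks}\label{sec:acc}

\begin{dfn}
A stack is a \textbf{compactly generated $\infty$-stack}, or briefly is \textbf{small}, if it is the geometric realization of a simplicial object of $\cgh$.
\end{dfn}

A presheaf is \textbf{$\kappa$-continuous} if its values are essentially small and it takes $\kappa$-cofiltered limits of compacta to colimits. It is \textbf{accessible} if this holds for some regular $\kappa$. The category $\ch^{op}$ is locally $\aleph_1$-presentable \cite{GU}. For uncountable regular $\kappa$, let $\ch_\kappa\subset\ch$ correspond to its $\kappa$-presentable objects. This subcategory is essentially small and closed under finite limits. The $\kappa$-continuous presheaves are the left Kan extensions $j_!F$ of small-valued presheaves $F$ on $\ch_\kappa$.

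\begin{prop}\label{prop:acc}
A stack is small if and only if it is accessible, and if and only if it is a small colimit of compacta. Small stacks are closed under small limits and colimits.
\end{prop}

\begin{proof}
Small limits and colimits of accessible presheaves are accessible. We first show that stackification preserves accessibility.

Cover the simplex $\Delta^{m-1}$ by the sets $D_i=\{x_i\geq1/2m\}$, allowing $m=0$, and put $D_I=\bigcap_{i\in I}D_i$. The pullbacks of these covers are stable under base change, and they refine all covers of compacta, by partitions of unity. Hence a presheaf $F$ is a stack if and only if
\begin{equation}\label{eq:desc}
F(K)\longrightarrow\lim_{I\neq\emptyset}F(u^{-1}D_I)
\end{equation}
is an equivalence for every $u:K\to\Delta^{m-1}$.

Take $\kappa$ so large that $\ch_\kappa$ contains the simplices and all the $D_I$. Let $F_0$ be a small-valued presheaf on $\ch_\kappa$, and let $F_1$ be its reflection into the presheaves on $\ch_\kappa$ satisfying \eqref{eq:desc}. Any $u:K\to\Delta^{m-1}$ is a $\kappa$-cofiltered limit of maps $u_\alpha:K_\alpha\to\Delta^{m-1}$ in $\ch_\kappa$, and $u^{-1}D_I=\lim u_\alpha^{-1}D_I$. The limit in \eqref{eq:desc} is finite, so it commutes with filtered colimits. Therefore $j_!F_1$ is a stack. For any stack $\X$, adjunction gives $\Hom(j_!F_1,\X)\simeq\Hom(j_!F_0,\X)$. So $j_!F_1$ is the stackification of $j_!F_0$.

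It follows that accessible stacks are closed under small limits and colimits. They include the compacta, hence all spaces, and hence all small stacks. Conversely, a presheaf $F$ on $\ch_\kappa$ is a small colimit of representables. It is also the realization of a simplicial presheaf whose terms are coproducts of representables \cite{Dug}. Applying $j_!$ and stackifying proves the remaining implications.
\end{proof}

Since colimits are universal, a stack $\X$ over a small stack $\B$ is small if and only if $\X_T$ is small for every compactum $T\to\B$. For the same reason, if $f:\Y\to\B$ and $\Y=\operatorname{colim}K_i$, with composites $g_i:K_i\to\B$, then for every $\X\to\Y$
\begin{equation}\label{eq:lim}
f_*\X\simeq\lim_i\,(g_i)_*\X_{K_i}\qquad\text{over }\B.
\end{equation}

\begin{thm}\label{thm:infty}
If $\X\to\Y\xrightarrow{f}\B$ are morphisms of small stacks, then $f_*\X$ is small. Thus compactly generated $\infty$-stacks are complete, cocomplete and locally Cartesian closed.
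\end{thm}

\begin{proof}
By the preceding remarks we may assume that $f$ is a map of compacta $K\to T$. The fiber of $(f_*\X)(T')\to\Hom(T',T)$ over $u$ is the fiber of
$$\X(T'\times_TK)\to\Hom(T'\times_TK,K)$$
over the projection. Choose $\kappa$ so that $\X$, $K$ and $T$ are $\kappa$-continuous. If $T'=\lim T'_\alpha$ is a $\kappa$-cofiltered limit, then $u$ factors through some $T'_\alpha$, and $T'\times_TK$ is the limit of the $T'_\beta\times_TK$ over the indices $\beta$ beyond $\alpha$. Filtered colimits commute with fibers. Hence $\operatorname{colim}(f_*\X)(T'_\alpha)\to(f_*\X)(T')$ is an equivalence over each $u$, and $f_*\X$ is $\kappa$-continuous.
\end{proof}

\subsection{Spaces of Sections}

The case of the next lemma in which $\Y$ is a compactum is the construction of Booth and Brown \cite{BB}.

\begin{lem}\label{lem:BB}
Let $S$ be a space, and let $f:\Y\to S$, where $\Y$ is a small colimit of compacta $K_i$. If $\E\to\Y$ is such that each $\E_{K_i}$ is a $k$-space, then $f_*\E$ is a $k$-space.

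If $\Y=K$ is a compactum, the points of $f_*\E$ are the pairs $(s,\sigma)$, with $\sigma$ a section of $\E$ over $K_s$. For $C\subset K$ closed and $O\subset\E$ open, the set
$$W(C,O)=\{(s,\sigma):\sigma(C\cap K_s)\subset O\}$$
is open.
\end{lem}

\begin{proof}
By \eqref{eq:lim} we may assume $\Y=K$. Let $P$ be the set of pairs $(s,\sigma)$, with the topology generated by the $W(C,O)$ and the preimages of open subsets of $S$. Let $T\to S$ be a map from a compactum, so that $K_T$ is closed in $K\times T$. A function $\tau\mapsto\sigma_\tau$ from $T$ to $P$ over $S$ is the same as a fiberwise continuous function $\sigma:K_T\to\E$ over $K$. We must show that one is continuous if and only if the other is.

If $\sigma$ is continuous, the set of $\tau$ with $\sigma_\tau\notin W(C,O)$ is the projection of the compact set $C_T\setminus\sigma^{-1}O$, so it is closed. Conversely, suppose $T\to P$ is continuous and $\sigma_\tau(y)\in O$. There is a closed neighborhood $C$ of $y$ in $K$ with $\sigma_\tau\in W(C,O)$. The same holds for $\sigma_{\tau'}$ when $\tau'$ is near $\tau$, so $\sigma$ is continuous at $(y,\tau)$. Thus $f_*\E=kP$.
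\end{proof}

\begin{lem}\label{lem:local}
Let $\F$ be a stack over a space $S$. Suppose that every compactum over $S$ has a cover $(T_a)$ for which the $\F_{T_a}$ are spaces. Then $\F$ is a space. If moreover $S$ is locally compact Hausdorff and the $\F_{T_a}$ are Hausdorff, then $\F$ is Hausdorff.
\end{lem}

\begin{proof}
A compactum $T$ is, as a stack, the colimit of the intersections of the members of a cover. Lemma \ref{lem:BB} with $f=\id_T$ shows that $\F_T$ is a $k$-space. The same lemma with $f=\id_S$ then shows that $\F$ is one.

Consider two maps from a compactum to $\F$. Their equalizer lies in the closed set where they agree in $S$. It meets each member of a suitable finite closed cover of that set in a closed set, so it is closed. Thus $\F$ is weak Hausdorff. In the last case, points of different fibers are separated by open subsets of $S$, and each fiber lies in an open subspace of $\F$ contained in some $\F_{T_a}$.
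\end{proof}

For a small stack $\Y$, let $|\Y|$ be the set $\pi_0\Y(*)$, with the final topology for the maps from compacta to $\Y$. If $\Y$ is a space, then $|\Y|=\Y$. An open set $V\subset|\Y|$ determines an \emph{open substack} $\V\subset\Y$, consisting of the maps $K\to\Y$ whose points lie in $V$. Its pullbacks to compacta are open subspaces, so it is small.

\begin{dfn}\label{dfn:open}
A morphism $f:\Y\to\B$ of small stacks is \textbf{open} if $|\Y_T|\to T$ is open for every compactum $T\to\B$. It is \textbf{locally compact-covering} if, for every compactum $T\to\B$, every open $V\subset|\Y_T|$ and every $t$ in the image of $V$, there is a compactum $K\to\V$ whose image in $T$ is a neighborhood of $t$.
\end{dfn}

The second condition implies the first. For maps of spaces the first has its usual meaning, and the two agree when the source is locally compact Hausdorff. Every $\Y\to*$ is locally compact-covering: if $(y,t)\in V\subset|\Y\times T|$, then $\{y\}\times K\subset V$ for some compact neighborhood $K$ of $t$.

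\section{Compactly Generated $n$-Stacks}\label{sec:n}

\subsection{Compactly Generated $n$-Stacks}

A morphism $\E\to\Y$ is \textbf{representable} if $\E_T$ is a space for every compactum $T\to\Y$. It is \textbf{Hausdorff representable} if these spaces are Hausdorff. As in algebraic geometry \cite{Sim}, we impose such a condition on an iterated diagonal.

For $\X\to\Y$, let $\delta_0(\X/\Y)$ be the morphism itself, and let $\delta_{n+1}(\X/\Y)$ be the diagonal of $\delta_n(\X/\Y)$. Explicitly, with $\mathbb S^{-1}=\emptyset$ and with powers denoting cotensors by $\infty$-groupoids,
$$\delta_n(\X/\Y):\X\longrightarrow\X^{\Sp}\times_{\Y^{\Sp}}\Y.$$
We write $\delta_n(\X)$ when $\Y=*$. The pullback of $\delta_n(\X)$ along $T\to\X^{\Sp}$ is the stack of \emph{fillers} of the given family of spheres. For $n=1$ it is the stack of isomorphisms between two objects.

\begin{dfn}
A morphism $\X\to\Y$ is \textbf{(Hausdorff) $n$-representable} if $\delta_n(\X/\Y)$ is (Hausdorff) representable. A \textbf{(Hausdorff) $n$-stack} is a small stack $\X$ for which $\X\to*$ is (Hausdorff) $n$-representable. It has \textbf{locally compact $n$-diagonal} if the pullbacks of $\delta_n(\X)$ to compacta are locally compact Hausdorff.
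\end{dfn}

The $0$-stacks are the spaces.

\begin{prop}\label{prop:one}
The $1$-stacks are the quotient stacks of groupoids in spaces. The Hausdorff $1$-stacks are the quotient stacks of groupoids in $\cgh$, that is, the compactly generated stacks of \cite{Car}.
\end{prop}

\begin{proof}
The quotient $[\G]$ is the realization of the nerve of $\G$, so it is small. A map from a compactum to $[\G]\times[\G]$ lifts locally to $\G_0\times\G_0$, and there the stack of isomorphisms is a pullback of $\G_1$. Now apply Lemma \ref{lem:local}.

Conversely, a small stack $\X$ receives an effective epimorphism from a sum $U=\coprod K_i$ of compacta. If $\X$ is a (Hausdorff) $1$-stack, then $U\times_\X U=\coprod K_i\times_\X K_j$ is a (Hausdorff) space, and $\X$ is the quotient of $U\times_\X U\rightrightarrows U$.
\end{proof}

The same argument shows that $[\G]$ has locally compact $1$-diagonal if $\G$ is locally compact Hausdorff.

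\begin{lem}\label{lem:formal}
Let $\X\to\Y$ be a morphism of small stacks.
\begin{itemize}
\item[i)] If it is $n$-representable and $\Y$ is an $n$-stack, then $\X$ is an $n$-stack. If it is Hausdorff $n$-representable and $\Y$ has locally compact $n$-diagonal, then $\X$ is a Hausdorff $n$-stack.
\item[ii)] If $\X$ and $\Y$ are (Hausdorff) $n$-stacks, it is (Hausdorff) $n$-representable.
\item[iii)] An $n$-stack is a Hausdorff $(n+1)$-stack with locally compact $(n+1)$-diagonal.
\item[iv)] (Hausdorff) $n$-stacks are closed under small limits.
\end{itemize}
\end{lem}

\begin{proof}
The morphism $\delta_n(\X)$ is $\delta_n(\X/\Y)$ followed by a base change of $\delta_n(\Y)$. So i) follows from Lemma \ref{lem:local}. The same factorization expresses the pullback of $\delta_n(\X/\Y)$ to a compactum $T$ as $\F_\X\times_{\F_\Y}T$, where $\F_\X$ and $\F_\Y$ are the spaces of fillers in $\X$ and $\Y$. This proves ii). The pullback of $\delta_{n+1}$ to $T$ is the equalizer of two sections of a pullback of $\delta_n$. For an $n$-stack it is thus closed in $T$, which proves iii). Finally, the stack of fillers in a limit is the limit over $T$ of the stacks of fillers, so iv) follows from Proposition \ref{prop:acc}.
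\end{proof}

\subsection{Relative Mapping Stacks}

\begin{lem}\label{lem:sep}
Let $f:\Y\to T$ be a morphism from a small stack to a compactum, and let $\E\to\Y$ be representable, so that $f_*\E$ is a $k$-space.
\begin{itemize}
\item[i)] If $f$ is open, then $f_*\E$ is weak Hausdorff.
\item[ii)] If $f$ is locally compact-covering and $\E\to\Y$ is Hausdorff representable, then $f_*\E$ is Hausdorff.
\end{itemize}
\end{lem}

\begin{proof}
i) Consider two maps from a compactum to $f_*\E$. After restricting to the closed set where they agree in $T$, and changing base, we may assume that they are sections over $T$. They correspond to sections $\sigma,\sigma'$ of $\E$ over $\Y$. The set $V\subset|\Y|$ of points where $\sigma$ and $\sigma'$ differ is open, since this can be checked on compacta. Two sections over $\Y_t$ are equal if they are equal at every point. So the equalizer is the closed set $T\setminus f(V)$.

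ii) It suffices to separate two points over the same $t\in T$, given by sections $\sigma\neq\sigma'$ over $\Y_t$. The points of $|\Y|$ over $t$ at which they agree form a closed set. Let $V$ be its complement in $|\Y|$; then $t\in f(V)$. Choose a compactum $K\to\V$ whose image under $g:K\to T$ contains an open neighborhood $N$ of $t$.

The compact sets $\sigma(K_t)$ and $\sigma'(K_t)$ are disjoint in the Hausdorff space $\E_K$, so they have disjoint open neighborhoods $O$ and $O'$. The open subsets $W(K,O)$ and $W(K,O')$ of $g_*\E_K$ are disjoint over $N$, because $K_s\neq\emptyset$ for $s\in N$. Their parts over $N$, pulled back along the restriction map $f_*\E\to g_*\E_K$, separate $\sigma$ from $\sigma'$.
\end{proof}

\begin{thm}\label{thm:suff}
Let $\X\to\Y\xrightarrow{f}\B$ be morphisms of small stacks, with $\B$ an $n$-stack and $\X\to\Y$ $n$-representable.
\begin{itemize}
\item[i)] $f_*\X$ is a Hausdorff $(n+1)$-stack.
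\item[ii)] If $f$ is open, $f_*\X$ is an $n$-stack.
\item[iii)] If $f$ is locally compact-covering, $\X\to\Y$ is Hausdorff $n$-representable, and $\B$ has locally compact $n$-diagonal, then $f_*\X$ is a Hausdorff $n$-stack.
\end{itemize}
\end{thm}

\begin{proof}
The stack $f_*\X$ is small by Theorem \ref{thm:infty}. As $f_*$ preserves limits, we have $\delta_n(f_*\X/\B)=f_*\delta_n(\X/\Y)$. A map from a compactum $T$ to the target of this morphism consists of a map $T\to\B$ and a map over $\Y$ from $\Y_T$ to the target of $\delta_n(\X/\Y)$. Let $\E\to\Y_T$ be the resulting pullback of $\delta_n(\X/\Y)$. Then the pullback of $\delta_n(f_*\X/\B)$ to $T$ is $(f_T)_*\E$, which is a $k$-space by Lemma \ref{lem:BB}.

Parts ii) and iii) now follow from Lemmas \ref{lem:sep} and \ref{lem:formal} i). For i), the equalizer of two sections of a $k$-space over $T$ is the $k$-space associated to a subspace of $T$, and so is Hausdorff. Thus $f_*\X\to\B$ is Hausdorff $(n+1)$-representable, and Lemma \ref{lem:formal} iii) and i) apply.
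\end{proof}

\begin{cor}\label{cor:cc}
If $\X$ is a (Hausdorff) $n$-stack and $\Y$ is small, then $\Map(\Y,\X)$ is a (Hausdorff) $n$-stack. The union over all $n$ of the $n$-stacks coincides with that of the Hausdorff $n$-stacks, and is locally Cartesian closed.
\end{cor}

\begin{proof}
For the first statement apply Theorem \ref{thm:suff} to $\Y\times\X\to\Y\to*$. The second follows from Theorem \ref{thm:suff} i) and Lemma \ref{lem:formal}.
\end{proof}

\subsection{Exponentiable Morphisms}

In this subsection $\mathfrak C$ denotes either the $n$-stacks, with $n\geq0$, or the Hausdorff $n$-stacks, with $n\geq1$. It contains the compacta and is closed under pullbacks. By the Yoneda lemma, a morphism $f:\Y\to\B$ of $\mathfrak C$ is therefore exponentiable in $\mathfrak C$ if and only if $f_*\X\in\mathfrak C$ for all $\X\to\Y$ in $\mathfrak C$.

\begin{lem}\label{lem:restrict}
Let $f:\Y\to\B$ be exponentiable in $\mathfrak C$, let $T\to\B$ be a compactum, and let $\V\subset\Y_T$ be an open substack. Then $\V\in\mathfrak C$, and $h:\V\to T$ is exponentiable in $\mathfrak C$.
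\end{lem}

\begin{proof}
For $\X\to\Y_T$ we have $(f_T)_*\X\simeq T\times_{f_*(\Y_T)}f_*\X$, so $f_T$ is exponentiable. Let $j:\V\to\Y_T$ be the inclusion. If $n=0$, then $\V$ is an open subspace. If $n\geq1$, then $\delta_n(\V)$ is a base change of $\delta_n(\Y_T)$. In both cases $\V\in\mathfrak C$, and it remains to show that $j$ is exponentiable. Let $\X\to\V$ be in $\mathfrak C$. Since $j$ is open, $\Pp=j_*\X$ is an $n$-stack by Theorem \ref{thm:suff} ii).

In the Hausdorff case, consider a compactum $K\to\Pp^{\Sp}$, and the map $\F_\Pp\to\F_{\Y_T}$ between the spaces of fillers. Its target is Hausdorff. Let $K'\subset K$ be the open set of points at which the sphere lies over $\V$. We have $\Pp_\V=\X$ and $\Sp\neq\emptyset$, so over a compact subset of $K'$ the space $\F_\Pp$ is a space of fillers in $\X$. Hence $\F_\Pp$ is Hausdorff over $K'$. Over $K\setminus K'$ the map $\F_\Pp\to\F_{\Y_T}$ is injective, because $\Pp\to\Y_T$ has contractible fibers over points outside $\V$. So $\F_\Pp$ is Hausdorff.
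\end{proof}

\begin{lem}\label{lem:EM}
Let $h:\V\to T$ be exponentiable in $\mathfrak C$, with $T$ a compactum. Let $A$ be an abelian group object in $k$-spaces over $T$ such that $A_K$ is Hausdorff for every compactum $K\to\V$. Then $h_*h^*A$ is a space, and in the Hausdorff case it is Hausdorff.
\end{lem}

\begin{proof}
Let $B^nA$ be the $n$-fold delooping of $A$ in stacks over $T$, and put $\X=\V\times_TB^nA$. For a compactum $K\to\V$, the stack $\X_K$ is an iterated bar construction on $A_K$. So $\X$ is small.

We check that $\X\in\mathfrak C$. For $n=0$ this is Lemma \ref{lem:local}. For $n\geq1$, take a compactum $K\to\X^{\Sp}$. The fillers of the induced family of spheres in $T$ form a closed subset $K'\subset K$. The map $K'\to T$ lifts to $\V$, by evaluation at a point of the sphere. The homotopy sheaves of $B^nA$ over $T$ vanish below degree $n$, so the family of spheres in $B^nA$ is locally null on $K'$. Its stack of fillers is thus locally isomorphic to $\Omega^nB^nA_{K'}=A_{K'}$, and is a Hausdorff space by Lemma \ref{lem:local}. The stack of fillers in $\X$ is the product over $K'$ of this space with the space of fillers in $\V$. Hence $\X\in\mathfrak C$.

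By hypothesis $h_*\X\in\mathfrak C$. The pullback of $\delta_n(h_*\X/T)$ along the constant sphere at the zero section is $\Omega^n_Th_*\X=h_*h^*A$. Now apply Lemma \ref{lem:formal} ii).
\end{proof}

In the Hausdorff case we need a group whose failure to be Hausdorff cannot be seen over any compactum in $\V$.

\begin{lem}\label{lem:group}
Let $T$ be a compactum and $t\in T$. Let $\cI$ be a nonempty family of closed subsets of $T$, closed under finite unions, none of which is a neighborhood of $t$. Then there is an abelian group object $A$ in $k$-spaces over $T$ such that $A_K$ is Hausdorff for all $K\in\cI$, while two distinct points of $A_t$ have no disjoint neighborhoods in $A$.
\end{lem}

\begin{proof}
The sets $N\setminus K$, with $N$ a neighborhood of $t$ and $K\in\cI$, form a filter base. So there is an ultrafilter $u$ on $T$ which converges to $t$ and contains no member of $\cI$. Let $R$ be the compactum of all ultrafilters on the set $T$, and let $\hat s\in R$ be the principal ultrafilter at $s$. The map $\lim:R\to T$ is continuous. Let $L$ be an uncountable discrete set with $|L|>|T|$, and let $L\cup\{\infty\}$ be its one-point compactification. Give the set
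$$Z=(R\times L)\sqcup T\sqcup\{z\}$$
the final topology for the following maps from compacta:
\begin{itemize}
\item the inclusions of $T$ and of the \emph{rows} $R\times\{l\}$;
\item for each $s\in T$, the \emph{column} $L\cup\{\infty\}\to Z$ with $l\mapsto(\hat s,l)$ and $\infty\mapsto s$;
\item the column with $l\mapsto(u,l)$ and $\infty\mapsto z$.
\end{itemize}
The formulas $(w,l)\mapsto\lim w$, $s\mapsto s$ and $z\mapsto t$ define a continuous map $Z\to T$.

Let $O\ni z$ and $O'\ni t$ be open in $Z$, and put $N=O'\cap T$, so that $N\in u$. For each $s\in N$, all but finitely many $(\hat s,l)$ lie in $O'$. All but finitely many $(u,l)$ lie in $O$. By the choice of $L$, a single $l$ satisfies all these conditions. The point $(u,l)$ is in the closure of $\{(\hat s,l):s\in N\}$, so $O\cap O'\neq\emptyset$. Thus $z$ and $t$ cannot be separated.

Next let $K\in\cI$. We claim that any two points in a fiber of $Z_K\to K$ are separated by a clopen subset of $Z_K$. Clopen subsets of a row are clopen in $Z$, and $R$ is totally disconnected. This leaves only the pair $z,t$, when $t\in K$. The closed subspace $Z_K$ has the final topology for the restrictions of the maps above. The set
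$$Z_K\cap\bigl(\{z\}\cup\{(w,l):K\notin w\}\bigr)$$
is clopen in each restricted row and contains the column of $u$. It misses $K\subset T$ and the column of every $s\in K$. So it is clopen, and the claim follows.

Let $A$ be the union of the $\Ft$-vector spaces with bases $Z_s$, $s\in T$. Give it the quotient topology for the sum map from
$$Q=\coprod_{m\geq0}Z\times_T\cdots\times_TZ\qquad(m\text{ factors}).$$
Since $T$ is Hausdorff, $Q\times_TQ\to A\times_TA$ is the restriction of the quotient map $Q\times Q\to A\times A$ over a closed set. It is therefore a quotient map, and addition is continuous. Similarly $A_K$ is a quotient of $Q_K$. Hence every continuous function $Z_K\to\Ft$ extends to a continuous, fiberwise linear function on $A_K$. By the claim these functions separate the points of each fiber, so $A_K$ is Hausdorff. Finally $Z\to A$ is a continuous injection, so $z$ and $t$ cannot be separated in $A$.
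\end{proof}

\begin{thm}\label{thm:main}
Let $f:\Y\to\B$ be a morphism of $n$-stacks.
\begin{itemize}
\item[i)] $f$ is exponentiable among $n$-stacks if and only if it is open.
\item[ii)] Suppose that $n\geq1$ and that $\Y$ and $\B$ are Hausdorff $n$-stacks. If $f$ is exponentiable among Hausdorff $n$-stacks, it is locally compact-covering. The converse holds if $\B$ has locally compact $n$-diagonal.
\end{itemize}
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:suff} and Lemma \ref{lem:formal} ii). For necessity, let $T\to\B$ be a compactum and let $V\subset|\Y_T|$ be open. By Lemma \ref{lem:restrict}, $h:\V\to T$ is exponentiable.

i) Apply Lemma \ref{lem:EM} to $A=T\times\Ft$. The sections $0$ and $1$ of the space $h_*h^*A$ agree exactly on $T\setminus h(V)$. So $h(V)$ is open.

ii) Let $t\in h(V)$, and let $\cI$ be the family of images in $T$ of compacta over $\V$. Suppose that no member of $\cI$ is a neighborhood of $t$, and take $A$ as in Lemma \ref{lem:group}. If a compactum $K'\to\V$ has image $K\in\cI$, then $A_{K'}$ is closed in $A_K\times K'$, hence Hausdorff. By Lemma \ref{lem:EM}, $h_*h^*A$ is Hausdorff. The unit $A\to h_*h^*A$ is continuous, and it is injective on $A_t$ because $\V_t$ has a point. So distinct points of $A_t$ have disjoint neighborhoods in $A$, a contradiction.
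\end{proof}

In particular, $\{0\}\to[0,1]$ shows that no single level $\mathfrak C$ is locally Cartesian closed, and that $n+1$ cannot be lowered in Theorem \ref{thm:suff} i).

\subsection{Comparison of the Two Criteria}

We finish with two examples for $n=1$. The first shows that the conditions in Theorem \ref{thm:main} are different, even over an interval.

\begin{ex}
Let $\Y\subset[0,1]$ be the subsheaf of maps with countable image. It is the filtered colimit of the countable closed subsets $K\subset[0,1]$, and is a Hausdorff $1$-stack. The inclusion $f:\Y\to[0,1]$ is clearly not locally compact-covering.

However, $f$ is open. The map $\coprod K\to[0,1]$ is a quotient map, since the interval is sequential. Given a compactum $v:T\to[0,1]$, take the product with $T$ and restrict over the graph of $v$. This shows that $\coprod v^{-1}K\to T$ is a quotient map, which says that $|\Y_T|\to T$ is a homeomorphism.
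\end{ex}

The second shows that the hypothesis on $\B$ in Theorem \ref{thm:main} ii) cannot be dropped. It rests on the fact that the Hausdorff property is not local for the compactly generated topology. This is also why we have tested representability only on compacta.

\begin{ex}\label{ex:base}
Let $\Lambda$ be a locally compact Hausdorff space which is not normal. Choose disjoint closed sets $C_0,C_1\subset\Lambda$ without disjoint neighborhoods, and put $C=C_0\cup C_1$. Let
$$S=(\N\times\Lambda)\cup\{t\},\qquad Z=(\N\times\Lambda\times\Ft)\cup\{z_0,z_1\}.$$
A subset of $S$ is open if its trace on $\N\times\Lambda$ is open and, in case it contains $t$, it contains $\{m\}\times C$ for almost all $m$. The topology of $Z$ is defined in the same way: an open set containing $z_e$ must contain $\{m\}\times C_i\times\{e+i\}$, for $i=0,1$ and almost all $m$. Convergent sequences detect these conditions at $t$ and $z_e$, so $S$ and $Z$ are $k$-spaces. By the choice of the $C_i$, the points $z_0$ and $z_1$ cannot be separated.

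Let $J$ be the set of continuous real functions on $S$. They separate points. A subset of $S$ on which all of them are bounded lies in one of the closed sets
$$S_m=(\{0,\dots,m\}\times\Lambda)\cup(\N\times C)\cup\{t\},$$
because every continuous function on $\N\times\Lambda$ which vanishes on $\N\times C$ extends to $S$. Over each $S_m$, the projection $Z\to S$ is a trivial double cover. Hence, as a map of stacks, it is an $\Ft$-torsor, and $Z$ is a space by Lemma \ref{lem:local}.

Put $G=k(\R^J)$ and $T=[-\infty,\infty]^J$. Evaluation gives continuous injections $\iota:S\to G$ and $S\to T$. Let $\G$ be the groupoid with object space $T\sqcup T$, with loops $T\times\Ft$ on each copy, and with the torsor $Z$ as the arrows from the first copy to the second. Sending loops to $0$, and $Z$ to $G$ through $\iota$, defines a morphism $[\G]\to BG$.

The morphism $f:*\to BG$ of Hausdorff $1$-stacks is locally compact-covering, since its pullbacks to compacta are locally projections with fiber $G$. The stack $\X=f^*[\G]$ is presented by a groupoid with object space $(T\sqcup T)\times G$. Given two maps from a compactum $K$ to this space, their space of isomorphisms injects continuously into the product of $K$ with the space of arrows of $\G$ lying over a compact subset of $G$. The preimage in $S$ of such a subset lies in some $S_m$, so this space of arrows is Hausdorff. By Lemma \ref{lem:local}, $\X$ is a Hausdorff $1$-stack.

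The unit $[\G]\to f_*\X$ is faithful, because its pullback along the epimorphism $f$ has a retraction. So $Z$ injects continuously into the space of isomorphisms between the two resulting maps $T\to f_*\X$. That space is therefore not Hausdorff, and $f$ is not exponentiable among Hausdorff $1$-stacks. By Theorem \ref{thm:main} i), it is exponentiable among all $1$-stacks.
\end{ex}

\end{document}
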